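# Winding domain walls in thin ferromagnetic strips: existence in every class and uniqueness at small thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morini, Muratov, Novaga and Slastikov proved that the local thin-film energy on a strip has a unique domain wall of minimal winding and no minimizer of higher winding. For the underlying nonlocal energy they obtained a minimizer of minimal winding at small thickness. We prove that the nonlocal energy has a minimizer in every winding class of finite energy, for all values of the parameters. At small thickness this minimizer is unique up to translation, symmetric and nondegenerate. It is a chain of elementary walls, whose spacings we determine up to $o(1)$.

## 1. Introduction

### 1.1 Setting

Let $\Sigma=\mathbb R\times(0,1)$, with points $r=(x,y)$. Let $\gamma>0$, $h\ge0$ and $0<\varepsilon<\frac12$. Fix a nondecreasing $\eta\in C^1[0,\infty)$ with $\eta(0)=0$ and $\eta=1$ on $[1,\infty)$, and put $\eta_\varepsilon(y)=\eta(\min\{y,1-y\}/\varepsilon)$.

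For $v:\Sigma\to\mathbb R^2$ let $\rho[v]=\operatorname{div}(\eta_\varepsilon v)$, extended by zero. Set
$$D(f,g)=\frac1{2\pi}\int_{\mathbb R^2}\frac{\hat f\,\overline{\hat g}}{|\xi|}\,d\xi,\qquad B(v,w)=D(\rho[v],\rho[w]).$$
Thus $D$ is the inner product of $\dot H^{-1/2}(\mathbb R^2)$. For $f,g\in L^{4/3}$ it equals $\iint f(r)g(r')|r-r'|^{-1}$.

Write $m=m(\theta)=(\cos\theta,\sin\theta)$ and $\nu=\gamma/|\ln\varepsilon|$. The two energies of [1] are
$$E_\varepsilon(\theta)=\int_\Sigma\Big(\tfrac12|\nabla\theta|^2+h(1-\cos\theta)\Big)+\frac\nu2B(m,m),$$
$$F(\theta)=\int_\Sigma\Big(\tfrac12|\nabla\theta|^2+h(1-\cos\theta)\Big)+\gamma\int_{\partial\Sigma}\sin^2\theta .$$
The second goes back to Kohn and Slastikov [2]. It is shown in [1] to be the $\Gamma$-limit of the first.

Fix a smooth monotone $\sigma(x)$ equal to $1$ for $x\le-1$ and to $0$ for $x\ge1$. Put
$$\mathcal H_k=k\pi\sigma+H^1(\Sigma),\qquad I_k=\inf_{\mathcal H_k}E_\varepsilon .$$
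By (2.2) below, $\mathcal H_k$ is exactly the admissible class $\{\theta\in\mathcal A_k:m\in\mathfrak M\}$ of [1].

Let $\kappa=1$ if $h=0$ and $\kappa=2$ if $h>0$. Both energies are finite on $\mathcal H_k$ if $k\in\kappa\mathbb Z$, and identically infinite otherwise. Both are invariant under translations in $x$ and under
$$\theta\mapsto\theta^*,\qquad\theta^*(x,y)=k\pi-\theta(-x,y),$$
because $\rho[m(\theta^*)](x,y)=\pm\rho[m(\theta)](-x,y)$.

### 1.2 Previous results

To my knowledge, the best results on these problems are those of [1]. Numbering and wording refer to its arXiv version.

**Theorem 0** ([1, Theorems 2.3 and 2.6, Corollary 3.3]). *$F$ has a minimizer $\phi$ in $\mathcal H_\kappa$, unique up to translation. It can be normalized by $\phi^*=\phi$. It is smooth on $\overline\Sigma$, satisfies $\partial_x\phi<0$ there, and approaches its limits exponentially with all derivatives. Up to translation it is the only bounded solution with these limits of*
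$$\Delta\phi=h\sin\phi\ \text{ in }\Sigma,\qquad\partial_{\mathbf n}\phi=-\gamma\sin2\phi\ \text{ on }\partial\Sigma.\tag{1.1}$$
*For $N\in\mathbb Z$ one has $\inf_{\mathcal H_{N\kappa}}F=|N|F(\phi)$, and the infimum is not attained if $|N|\ge2$.*

For $E_\varepsilon$, [1, Theorem 2.9] gives a minimizer in $\mathcal H_\kappa$ when $\varepsilon$ is small, and local convergence to $\phi$. It gives no uniqueness, symmetry or rate.

Walls of higher winding are seen in experiments and simulations on nanostrips [5, 6]. In a different, one-dimensional model, Ignat and Moser [3, 4] proved that a nonlocal term can produce minimizers of higher winding.

### 1.3 New results

**Theorem A.** *For all $\gamma>0$, $h\ge0$, $\varepsilon\in(0,\frac12)$ and $k\in\kappa\mathbb Z$, the infimum $I_k$ is attained. Moreover, $I_{k+l}<I_k+I_l$ for all nonzero $k,l\in\kappa\mathbb Z$.*

This removes both the smallness of $\varepsilon$ and the restriction on $k$. It also corrects [1, Theorem 2.9], which states that for small $\varepsilon$ and $k\in\mathbb N$ a minimizer exists *only if* $k=\kappa$. That clause is false. The proof in [1] shows that a minimizer over all nonzero windings together has $|k|=\kappa$, and this statement is unaffected.

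The second theorem needs some notation. Let $\mu\in(0,\pi)$ solve $\mu\tan(\mu/2)=2\gamma$, and put
$$\lambda=\sqrt{\mu^2+h},\qquad L=\lambda^{-1}\ln(1/\nu),\qquad b=2\lambda A^2,$$
where $A>0$ is the tail amplitude of $\phi$ from Lemma 6. With $p=\int_\Sigma(1-\cos\phi)$ when $h>0$, set
$$(s,V_0(t))=\begin{cases}(1,\ 4/t)&h=0,\\ (3,\ -2p^2/t^3)&h>0.\end{cases}$$
For $a_1<\dots<a_N$, with gaps $d_i=a_{i+1}-a_i$ and $\mathbf d=(d_i)$, define
$$\Phi_a=\sum_i\phi(x-a_i,y),\qquad W(\mathbf d)=\sum_{i<j}(-1)^{\kappa(j-i)}V_0(a_j-a_i).$$
Let $\mathbf 1=(1,\dots,1)$. We shall see that $f_i:=\partial_iW(\mathbf1)>0$.

**Theorem B.** *Fix $\gamma>0$, $h\ge0$ and $N\ge1$. For all sufficiently small $\varepsilon$ the following hold, with $o(1)$ referring to $\varepsilon\to0$.*

1. *The minimizer $\theta_\varepsilon$ of $E_\varepsilon$ in $\mathcal H_{N\kappa}$ is unique up to translation. A translate satisfies $\theta_\varepsilon^*=\theta_\varepsilon$. The kernel of $E_\varepsilon''(\theta_\varepsilon)$ is $\mathbb R\,\partial_x\theta_\varepsilon$.*
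2. *One has $\|\theta_\varepsilon-\Phi_a\|_{H^1(\Sigma)}\le C/|\ln\varepsilon|$ for some $a$ whose gaps satisfy*
$$d_i=L+\frac1\lambda\ln\frac{b\lambda L^{s+1}}{f_i}+o(1).\tag{1.2}$$
3. *$I_{N\kappa}=NI_\kappa+\big(W(\mathbf1)+o(1)\big)\nu L^{-s}$.*

Parts 1 and 2 are new even for $N=1$.

For $h=0$ the constants are explicit. The function
$$\operatorname{arccot}\frac{\sinh\mu x}{\cos\mu(y-\frac12)}$$
solves (1.1); it is the edge-defect profile of [7] with displaced cores. By Theorem 0 it equals $\phi$, so $A^2=2(1+\mu^{-1}\sin\mu)$. For example, the two halves of the $360^\circ$ wall lie at a distance $d_1$ with
$$\mu d_1=\ln\tfrac1\nu+2\ln\ln\tfrac1\nu+\ln\big(1+\tfrac{\sin\mu}\mu\big)+o(1).$$

The wall $\phi$ is also symmetric under $y\mapsto1-y$. Proposition 11 shows that, for $h=0$, this symmetry is lost at every $\varepsilon>0$. I do not prove monotonicity of $\theta_\varepsilon$, or uniqueness when $\varepsilon$ is not small.

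Theorem A uses concentration-compactness [8], with binding by nonlocal attraction as in [3, 4]. Here the attraction can be as weak as the inverse cube of the distance, and its sign must be arranged by a reflection. Theorem B uses a finite-dimensional reduction of the kind familiar for multilayer solutions [9]. It rests on an estimate for $E_\varepsilon-F$ that is uniform in $\varepsilon$.

## 2. Basic estimates

Write $E=E_\varepsilon$, $\langle t\rangle=1+|t|$ and $m^\perp=(-\sin\theta,\cos\theta)$. The norm of $H^1(\Sigma)$ and its dual norm are denoted by $\|\cdot\|$. Translations act on $x$. A subscript $U$ on a local energy restricts it to $x\in U$.

Let $\bar f(x)=\int_0^1f\,dy$ and $G(\theta)=\int_\Sigma(|\nabla\theta|^2+\sin^2\theta)$. Since $|f(x,y)-\bar f(x)|\le\|\partial_yf(x,\cdot)\|_{L^2}$, on any interval $U$ we have
$$\int_U(\bar\theta'^2+\sin^2\bar\theta)\le CG_U(\theta),\qquad G_U(\theta)\le CF_U(\theta),\tag{2.1}$$
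$$\|\theta-\ell\|^2_{H^1(U\times(0,1))}\le CG_U(\theta)\quad\text{if }\ell\in\pi\mathbb Z\text{ and }|\bar\theta-\ell|\le\tfrac\pi4\text{ on }U.\tag{2.2}$$

For $j\in\mathbb Z$ let $Q_j=(j-1,j+1)\times(0,1)$, and let $\chi_j(x)=\chi_0(x-j)$ be a subordinate smooth partition of unity. Put
$$|v|_j=\|v\|_{W^{1,3/2}(Q_j)},\qquad\|v\|_j=\|v\|_{H^1(Q_j)}.$$
Let $Y\supset H^1(\Sigma)$ be the space with norm $|v|_Y=(\sum_j|v|_j^2)^{1/2}$.

We use the exponent $3/2$ because $m:H^1(Q_j)\to W^{1,3/2}(Q_j)$ is smooth. Indeed, the Hölder and Sobolev inequalities give, for $n\ge1$,
$$|m^{(n)}(\theta)\varphi_1\cdots\varphi_n|_j\le C_n\big(1+\|\nabla\theta\|_{L^2(Q_j)}\big)\prod_l\|\varphi_l\|_j.\tag{2.3}$$
Summing over $j$ gives the same bounds for $\varphi\mapsto m(\theta+\varphi)-m(\theta)$ as a map $H^1(\Sigma)\to Y$.

Define
$$R(v,w)=B(v,w)-2|\ln\varepsilon|\int_{\partial\Sigma}v_2w_2,\qquad\text{so that}\qquad E=F+\frac\nu2R(m,m).$$

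**Lemma 1.** *Let $v,w\in W^{1,3/2}(\Sigma)$ vanish outside $Q_i,Q_j$ respectively, and let $f\in L^{3/2}$ vanish outside $Q_i$. With $C$ independent of $\varepsilon$,*
$$|R(v,w)|\le C\langle i-j\rangle^{-3}|v|_i|w|_j,\qquad|D(f,\rho[w])|\le C\langle i-j\rangle^{-2}\|f\|_{L^{3/2}}|w|_j .$$

*Proof.* Suppose $|i-j|\ge3$. One integration by parts gives the second bound. Two give
$$B(v,w)=\iint\eta_\varepsilon(y)\eta_\varepsilon(y')\,v(r)\cdot K(r'-r)w(r'),\qquad K(r)=\frac{|r|^2\,\mathrm{Id}-3r\otimes r}{|r|^5},\tag{2.4}$$
and hence the first.

Now let $|i-j|\le2$, so that only $|x-x'|\le4$ matters. We use three facts:
$$\int_{-4}^4\frac{dt}{\sqrt{t^2+\delta^2}}=2|\ln\delta|+O(1)\quad(0<\delta\le1),\qquad\|w(\cdot,y)\|_{L^3}\le C|w|_j,$$
$$\|w(\cdot+t,y)-w(\cdot,y')\|_{L^{3/2}}\le C(|t|+|y-y'|)^{1/3}|w|_j .$$
The second is the trace theorem. The third follows for $t=0$ from Hölder's inequality in $y$. For a shift $|t|\le1$, move vertically to a height $y''$ in an interval of length $|t|$ containing $y$, shift there, and average over $y''$. For $|t|>1$ use the trace bound.

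Write $\rho[w]=\eta_\varepsilon\operatorname{div}w+\eta_\varepsilon'w_2$. Since $|r|^{-1}\in L^{3/2}_{\rm loc}$, Young's inequality bounds $D(f,\eta_\varepsilon\operatorname{div}w)$ as required. Also
$$|D(f,\eta'_\varepsilon w_2)|\le C|w|_j\iint\|f(\cdot,y)\|_{L^{3/2}}\big(1+|\ln|y-y'||\big)|\eta_\varepsilon'(y')|\,dy\,dy'\le C\|f\|_{L^{3/2}}|w|_j.$$
This proves the second bound. It also handles every term of $B(v,w)$ except $D(\eta'_\varepsilon v_2,\eta_\varepsilon'w_2)$.

On each of the layers $(0,\varepsilon)$ and $(1-\varepsilon,1)$, the function $|\eta'_\varepsilon|$ is a probability density bounded by $C/\varepsilon$. The mean of $|\ln|y-y'||$ is therefore $|\ln\varepsilon|+O(1)$ within one layer and $O(1)$ for opposite layers. So opposite layers contribute $O(|v|_i|w|_j)$.

For $y,y'\in(0,\varepsilon)$, the last two facts give
$$\int v_2(x,y)w_2(x+t,y')\,dx=\int(v_2w_2)(x,0)\,dx+O\big((|t|^{1/3}+\varepsilon^{1/3})|v|_i|w|_j\big).$$
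Multiply by $\eta_\varepsilon'(y)\eta_\varepsilon'(y')(t^2+(y-y')^2)^{-1/2}$ and integrate. The result is $2|\ln\varepsilon|\int(v_2w_2)(x,0)\,dx+O(|v|_i|w|_j)$. The upper layer is treated in the same way. ∎

For fixed $\varepsilon$, the form $B$ also satisfies the first bound, with a constant depending on $\varepsilon$. Summing over the partition of unity shows that $\rho:Y\to\dot H^{-1/2}$ is bounded.

Since $\rho[e_1]=0$ and $\rho[\sigma e_1]=\eta_\varepsilon\sigma'$, the forms $B$ and $R$ are defined on $X=Y+\operatorname{span}\{e_1,\sigma e_1\}$. Formula (2.4) remains valid, and is absolutely convergent, for $v,w\in X$ supported in half-strips at positive distance. By (2.3), for $k\in\kappa\mathbb Z$ the energy $E$ is $C^\infty$ on $\mathcal H_k$, with derivatives bounded on bounded sets.

For $v\in X$, let $[v]$ be the infimum of $\sum|c_l|+|v_0|_Y$ over all finite representations $v=ce_1+\sum c_l\sigma(\cdot-a_l)e_1+v_0$. Lemma 1 and density give, uniformly in $\varepsilon$,
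$$|R(v,w)|\le C[v][w],\qquad|R(m_1e_1,m_2e_2)|\le C\|\partial_xm_1\|_{L^2}|m_2|_Y.\tag{2.5}$$
Since $R(m_1e_1,m_1e_1)\ge0$, we get $R(m,m)\ge-CG(\theta)$. Hence, again uniformly in $\varepsilon$,
$$E\ge(1-C\nu)F.\tag{2.6}$$
When $\nu$ is not small we use the following bound instead.

**Lemma 2.** *If $v\in H^1(\Sigma)+\operatorname{span}\{e_1,\sigma e_1\}$, then $\|v_2\|_{L^2}^2\le C\big(\|\nabla v\|_{L^2}^2+B(v,v)\big)$. In particular, $G\le C_\varepsilon E$.*

*Proof.* Let $g=\bar v_2$, and choose $q\in C_c^\infty(\mathbb R)$ with $q(y)=y$ on $[0,1]$. Then
$$\int\rho[v]\,g(x)q(y)=\int_\Sigma\eta_\varepsilon\,y\,g\,\partial_xv_1-\int_\Sigma\eta_\varepsilon v_2\,g .$$
By Plancherel, the left side is at most $CB(v,v)^{1/2}\|g\|_{H^1}$ in absolute value. Since $\|v_2-g\|_{L^2}$ and $\|g'\|_{L^2}$ are at most $\|\nabla v\|_{L^2}$, we obtain
$$\|g\|_{L^2}^2\le C\|g\|_{L^2}\|\nabla v\|_{L^2}+CB(v,v)^{1/2}\big(\|g\|_{L^2}+\|\nabla v\|_{L^2}\big).$$
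The claim follows. ∎

**Lemma 3.** *Let $\mathcal E$ be either $F$, or $E$ with fixed $\varepsilon$. Let $k\neq0$, and let $\theta_n\in\mathcal H_k$ have $\mathcal E(\theta_n)$ bounded. Along a subsequence there are $M>0$, points $a_n^1<\dots<a_n^P$ with diverging gaps, integers $k_j\in\kappa\mathbb Z$ with sum $k$, and $\theta^j\in\mathcal H_{k_j}$ with the following properties. Here $\ell_j=\pi\sum_{i>j}k_i$, $a_n^0=-\infty$ and $a_n^{P+1}=\infty$.*

- *$\theta_n(\cdot+a_n^j)-\ell_j\rightharpoonup\theta^j$ in $H^1$ on bounded sets.*
- *$|\bar\theta_n-\ell_j|\le\pi/4$ on $(a_n^j+M,a_n^{j+1}-M)$ for $0\le j\le P$.*
- *$\liminf\mathcal E(\theta_n)\ge\sum_j\mathcal E(\theta^j)$.*

*Proof.* $G(\theta_n)$ is bounded. By (2.1), the $\bar\theta_n$ are uniformly $\frac12$-Hölder and $\int\sin^2\bar\theta_n\le C$. So a maximal $1$-separated subset of $\{\operatorname{dist}(\bar\theta_n,\pi\mathbb Z)\ge\pi/4\}$ has bounded cardinality. Pass to a subsequence, group the points whose mutual distances stay bounded, and pick one point $a^j_n$ from each group.

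Between groups, $\bar\theta_n$ stays within $\pi/4$ of a multiple of $\pi$. These multiples are bounded by the Hölder estimate, so we may assume they do not depend on $n$. If $h>0$ they are even multiples, since otherwise (2.2) would make $\int(1-\cos\theta_n)$ diverge. Weak compactness and (2.2) now give the profiles $\theta^j$.

The local terms are lower semicontinuous on disjoint windows. For the nonlocal term, $\rho_n=\rho[m(\theta_n)]$ is bounded in $\dot H^{-1/2}$, and
$$\rho_n(\cdot+a_n^j)\rightharpoonup\rho^j=\pm\rho[m(\theta^j)].$$
The translates $\rho^j(\cdot-a_n^j)$ are asymptotically orthogonal by the Riemann–Lebesgue lemma. Expanding the squared norm of $\rho_n-\sum_j\rho^j(\cdot-a_n^j)$ gives $\liminf D(\rho_n,\rho_n)\ge\sum_jD(\rho^j,\rho^j)$. ∎

## 3. Proof of Theorem A

In this section $\varepsilon$ is fixed, and constants may depend on it.

**Lemma 4.** *If $\theta\in\mathcal H_k$ is a critical point of $E$, then $\langle x\rangle^{7/4}(\theta-k\pi\sigma)\in H^1(\Sigma)$.*

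*Proof.* Using $\theta^*$, it suffices to treat $x\to+\infty$. For $\tau\in(0,1)$ and $n\in\mathbb N$, put $w=(1+\tau\min\{|x|,n\})^{7/4}$. Then
$$|w'|\le2\tau w,\qquad w(j)/w(i)\le(1+\tau|i-j|)^{7/4}.$$

*Step 1.* We claim that there are $\tau,\delta,c>0$, independent of $n$, such that
$$E'(\psi)[w^2\psi]\ge c\|w\psi\|^2\quad\text{whenever }\|\psi\|\le\delta.\tag{3.1}$$
By Lemma 2, the form
$$E''(0)[\psi,\varphi]=\int_\Sigma(\nabla\psi\cdot\nabla\varphi+h\psi\varphi)+\nu B(\psi e_2,\varphi e_2)$$
is coercive on $H^1$.

Put $u=w\psi$. Then $\nabla\psi\cdot\nabla(w^2\psi)=|\nabla u|^2-(w'/w)^2u^2$. In the nonlocal term, insert the partition of unity and use $w/w(j)=1+O(\tau)$ in $W^{1,\infty}(Q_j)$. Lemma 1 gives
$$|B(w^{-1}ue_2,wue_2)-B(ue_2,ue_2)|\le C\|u\|^2\sum_{l\in\mathbb Z}\frac{(1+\tau)(1+\tau|l|)^{7/4}-1}{\langle l\rangle^3}.$$
The sum tends to $0$ with $\tau$, by dominated convergence. Hence $E''(0)[\psi,w^2\psi]\ge2c\|u\|^2$ for a fixed small $\tau$.

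By (2.3),
$$|m(\psi)-e_1-\psi e_2|_j\le C\delta\|\psi\|_j,\qquad|(m^\perp(\psi)-e_2)\varphi|_j\le C\delta\|\varphi\|_j.$$
Therefore
$$|E'(\psi)[\varphi]-E''(0)[\psi,\varphi]|\le C\delta\sum_{i,j}\langle i-j\rangle^{-3}\|\psi\|_i\|\varphi\|_j .$$
For $\varphi=w^2\psi$, the right side is at most $C\delta\sum\langle i-j\rangle^{-5/4}\|u\|_i\|u\|_j\le C\delta\|u\|^2$. This proves (3.1).

*Step 2.* Translate $\theta$ so that $\psi=(1-\sigma)\theta$ satisfies $\|\psi\|\le\delta$. The field $z=m(\theta)-m(\psi)$ is bounded, vanishes for $x\ge1$, and has $z_2\in L^2$. If $\varphi\in H^1$ vanishes for $x\le2$, criticality of $\theta$ gives
$$E'(\psi)[\varphi]=-\nu B(z,m^\perp(\psi)\varphi).$$

For $|y|\le1\le|x|$ we have $|K|\le C|x|^{-3}$ and $|K_{12}|\le C|x|^{-4}$. So for $x\ge2$, the vector $\int\eta_\varepsilon(y')K(r-r')z(r')\,dr'$ has first component $O(x^{-2})$. By Cauchy–Schwarz, its second component is $O(x^{-5/2})$. Thus (2.4) gives
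$$|E'(\psi)[\varphi]|\le C\int_{x>2}\big(x^{-2}|\psi|+x^{-5/2}\big)|\varphi| .$$

Take $\varphi=(1-\sigma(x-3))w^2\psi$. Since $w\le\langle x\rangle^{7/4}$, the right side is at most $C\|w\psi\|$. The remainder $w^2\psi-\varphi$ is supported in $-1\le x\le4$, so its norm is also at most $C\|w\psi\|$. Now (3.1) yields $\|w\psi\|\le C$, independently of $n$. Let $n\to\infty$. ∎

For $\theta\in\mathcal H_k$ define the truncation
$$\theta_S=k\pi\sigma+\zeta_S(\theta-k\pi\sigma).$$
Here $\zeta_S(x)\in[0,1]$ is smooth, equals $1$ for $|x|\le S-1$, vanishes for $|x|\ge S$, and has derivatives bounded independently of $S$.

**Proposition 5.** *For $k,l\in\kappa\mathbb Z$ one has $I_{k+l}\le I_k+I_l$. The inequality is strict if $k,l\ne0$ and both $I_k$ and $I_l$ are attained.*

*Proof.* Take $\theta\in\mathcal H_k$, $\vartheta\in\mathcal H_l$ and $T>2S+1$. Put
$$\Theta=\theta_S(\cdot+T)+\vartheta_S\in\mathcal H_{k+l},\qquad u=m(\theta_S)-e_1,\qquad v=(-1)^lm(\vartheta_S)-e_1 .$$
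Then $u=0$ for $x\ge S$, $v=0$ for $x\le-S$, and $(-1)^lm(\Theta)=e_1+u(\cdot+T)+v$. By (2.4),
$$E(\Theta)=E(\theta_S)+E(\vartheta_S)+\nu\Gamma,\qquad\Gamma=\iint\eta_\varepsilon(y)\eta_\varepsilon(y')\,u(r)\cdot K(r'-r+Te_1)v(r').$$
Since $|\Gamma|\le C/(T-2S)$, letting $T\to\infty$ and then $S\to\infty$ proves the weak inequality.

Now let $\theta,\vartheta$ be minimizers with $k,l\neq0$. Take $S=T^{7/8}$ and let $T\to\infty$. Criticality and Lemma 4 give
$$E(\theta_S)-I_k=O(\|\theta_S-\theta\|^2)=O(S^{-7/2})=o(T^{-3}),$$
and likewise for $\vartheta$. It therefore suffices to show $\Gamma\le-cT^{-3}$.

With $t=T+x'-x\ge T-2S$, the kernel satisfies, uniformly,
$$K_{11}=(-2+o(1))t^{-3},\qquad K_{22}=(1+o(1))t^{-3},\qquad K_{12}=O(t^{-4}).$$
If $k$ is even, $u$ is supported in $|x|\le S=o(T)$ and converges in $L^1$, by Lemma 4. If $k$ is odd, $u$ is such a field plus $-2e_1\mathbb 1_{x<0}$. The same holds for $v$, with $\mathbb 1_{x>0}$.

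For even $k$, let $\mathbf p=\int_\Sigma\eta_\varepsilon(m(\theta)-e_1)$. Then $\mathbf p_1<0$, because $\theta$ passes continuously from $k\pi\ne0$ to $0$ on almost every horizontal line. For even $l$, define $\mathbf q$ from $\vartheta$ in the same way. With $c_\varepsilon=\int_0^1\eta_\varepsilon$, integration gives
$$\Gamma=\begin{cases}(-4c_\varepsilon^2+o(1))\,T^{-1}&k,l\text{ odd},\\ (2c_\varepsilon\mathbf q_1+o(1))\,T^{-2}&k\text{ odd},\ l\text{ even},\\ (2c_\varepsilon\mathbf p_1+o(1))\,T^{-2}&k\text{ even},\ l\text{ odd},\\ (\mathbf p_2\mathbf q_2-2\mathbf p_1\mathbf q_1+o(1))\,T^{-3}&k,l\text{ even}.\end{cases}$$
The first three coefficients are negative. In the last case, replacing $\theta$ by the minimizer $\theta^*$ preserves $\mathbf p_1$ and reverses $\mathbf p_2$. We may thus assume $\mathbf p_2\mathbf q_2\le0$, and the coefficient is again negative. ∎

*Proof of Theorem A.* The case $k=0$ is trivial. For $k\neq0$, apply Lemma 3 to a minimizing sequence. By Proposition 5,
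$$I_k\ge\sum_jE(\theta^j)\ge\sum_jI_{k_j}\ge I_k .$$
So each $\theta^j$ is a minimizer in its class. If two of the $k_j$ were nonzero, Proposition 5 would make the last inequality strict. Hence some $k_j$ equals $k$, and $I_k$ is attained. Proposition 5 now gives strict subadditivity for all nonzero $k,l$. ∎

## 4. Interaction of elementary walls

In Sections 4 and 5, constants depend only on $\gamma,h,\eta,N$ and on the order of differentiation.

Let $g_n$, $n\ge0$, be the $L^2$-normalized eigenfunctions of $-g''=\mu_n^2g$ on $(0,1)$ with $\partial_{\mathbf n}g+2\gamma g=0$. They are uniformly bounded, and $n\pi<\mu_n<(n+1)\pi$. We have $\mu_0=\mu$, and we take $g_0$ to be a positive multiple of $\cos\mu(y-\frac12)$. Put $\lambda_n=\sqrt{\mu_n^2+h}$.

**Lemma 6.** *There are $A>0$ and $\alpha\in(0,\lambda)$ such that, for $x\ge0$,*
$$\phi=Ae^{-\lambda x}g_0(y)+O(e^{-(\lambda+\alpha)x}).$$
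*Every derivative of the remainder satisfies the same bound.*

*Proof.* By (1.1), the coefficient $c_n(x)=\int_0^1\phi\,g_n\,dy$ satisfies
$$-c_n''+\lambda_n^2c_n=P_n:=h\int_0^1(\phi-\sin\phi)g_n\,dy+\gamma\sum_{y=0,1}(2\phi-\sin2\phi)g_n .$$
Since $c_n$ is bounded, $c_n=P_n*e^{-\lambda_n|\cdot|}/(2\lambda_n)$. Note that $P_0>0$ and $|P_n|\le C\max_y\phi^3$.

Suppose $\phi\le Ce^{-\beta x}$ with $\beta>0$. If $0<\beta'\le3\beta$ and $\beta'<\lambda_n$, then
$$|c_n|\le Ce^{-\beta'x}/(\lambda_n^2-\beta'^2).$$
This is summable in $n$. Starting from Theorem 0 and iterating, we get $\phi\le C_\beta e^{-\beta x}$ for every $\beta\in(0,\lambda)$.

Now choose $\lambda<\beta'<\min\{\lambda_1,2\lambda\}$. Then $\sum_{n\ge1}|c_n|\le Ce^{-\beta'x}$, and
$$c_0=Ae^{-\lambda x}+O(e^{-\beta'x}),\qquad A=\frac1{2\lambda}\int_{\mathbb R}e^{\lambda x}P_0\,dx>0.$$
All derivatives of the remainder are bounded for $x\ge0$. Interpolation on unit squares gives the claim for any $\alpha\in(0,\beta'-\lambda)$. ∎

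The behavior as $x\to-\infty$ follows from $\phi^*=\phi$.

Put $\phi_i=\phi(\cdot-a_i)$, $d=\min_id_i$, and
$$Z_a=\Big\{v\in H^1(\Sigma):\int_\Sigma v\,\partial_x\phi_i=0\ \text{ for all }i\Big\}.$$
If $N=1$, all terms and conditions involving gaps are to be omitted.

**Lemma 7.** *For large $d$:*

(a) $\|F'(\Phi_a)\|\le Cde^{-\lambda d}$.

(b) $\big\|m(\Phi_a)-e_1-\sum_i(-1)^{\kappa(N-i)}(m(\phi_i)-e_1)\big\|\le Ce^{-\lambda d/2}$.

(c) $F(\Phi_a)=NF(\phi)+b\sum_ie^{-\lambda d_i}+O(e^{-(\lambda+\alpha/2)d})$.

(d) $F''(\Phi_a)[v,v]\ge c\|v\|^2$ *for all* $v\in Z_a$.

*Proof.* Let $U_i$ be the interval of points closer to $a_i$ than to any other $a_j$. On $U_i$,
$$\Phi_a=(N-i)\kappa\pi+\phi_i+t_i,\qquad t_i=\sum_{j<i}\phi_j+\sum_{j>i}(\phi_j-\kappa\pi).$$
On $U_i$, each term of $t_i$ and its gradient are $O(\omega_i)$, where
$$\omega_i=\sum_{j\ne i}e^{-\lambda|x-a_j|}\le Ce^{-\lambda d/2-\lambda\operatorname{dist}(x,\partial U_i)}.$$

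(a) We have $F'(\Phi_a)=F'(\Phi_a)-\sum_jF'(\phi_j)$. Only the terms $h(\sin\Phi_a-\sum\sin\phi_j)$ and $\gamma(\sin2\Phi_a-\sum\sin2\phi_j)$ survive. On $U_i$ they are $O(e^{-\lambda|x-a_i|}\omega_i)$, which has $L^2$ norm $O(de^{-\lambda d})$.

(b) On $U_i$, both $m(\Phi_a)$ and its stated approximation differ from $(-1)^{\kappa(N-i)}m(\phi_i)$ by $O(\omega_i)$. The same holds for their gradients.

(c) Taylor's formula gives
$$F_{U_i}(\Phi_a)=F(\phi)-F_{\mathbb R\setminus U_i}(\phi_i)+F'_{U_i}(\phi_i)[t_i]+\tfrac12F_{U_i}''(0)[t_i,t_i]+O(e^{-3\lambda d/2}).$$
Here we used $\int_{U_i}(\omega_i^3+e^{-\lambda|x-a_i|}\omega_i^2)\le Ce^{-3\lambda d/2}$. The cross term between the two sums in $t_i$ is also $O(e^{-3\lambda d/2})$. By (1.1), $F'_{U_i}(\phi_i)[t_i]$ is the boundary term $\big[\int_0^1t_i\,\partial_x\phi_i\,dy\big]_{\partial U_i}$.

Consider the endpoint $x_i=(a_i+a_{i+1})/2$, and let $A_i=Ae^{-\lambda d_i/2}$. Up to relative errors $O(e^{-\alpha d/2})$ in $C^1$, Lemma 6 gives
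$$\phi_i\simeq A_ie^{-\lambda(x-x_i)}g_0\quad(x\ge x_i),\qquad\sum_{j>i}(\phi_j-\kappa\pi)\simeq-A_ie^{\lambda(x-x_i)}g_0\quad(x\le x_i).$$
The quadratic form $\frac12F''_{(0,\infty)}(0)$ takes the value $\lambda/2$ at $e^{-\lambda x}g_0$. So this endpoint contributes $(-\frac12+1+\frac12)\lambda A_i^2$ to $F_{U_i}(\Phi_a)$. By symmetry it contributes the same to $F_{U_{i+1}}(\Phi_a)$. The total is $2\lambda A_i^2=be^{-\lambda d_i}$.

(d) The function $\zeta=-\partial_x\phi>0$ solves the linearization of (1.1). Hence
$$F''(\phi)[v,v]=\int_\Sigma\zeta^2|\nabla(v/\zeta)|^2$$
for $v$ of bounded support. By Fatou's lemma, "$\ge$" holds on all of $H^1$. Thus $F''(\phi)$ is nonnegative with kernel $\mathbb R\zeta$. It is a compact perturbation of the coercive form $F''(0)$, so
$$F''(\phi)[v,v]\ge c\|v\|^2-C\Big(\int v\zeta\Big)^2.$$

Choose cutoffs $\xi_i(x)$, each with an interval as support, such that $\sum\xi_i^2=1$, $|\xi_i'|\le C/d$, and $\xi_i=1$ for $|x-a_i|\le d/4$. As $d\to\infty$,
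$$F''(\Phi_a)[v,v]=\sum_iF''(\phi_i)[\xi_iv,\xi_iv]+o(\|v\|^2).$$
For $v\in Z_a$ we have $\int\xi_iv\,\partial_x\phi_i=o(\|v\|)$, and (d) follows. ∎

**Lemma 8.** *The function $V(t)=R\big(m(\phi),m(\phi)(\cdot-t)\big)$ and each of its derivatives are bounded uniformly in $t$ and $\varepsilon$. As $\varepsilon\to0$ and $t\to\infty$, at any relative rate,*
$$V^{(n)}(t)=(1+o(1))V_0^{(n)}(t),\qquad n=0,1,2.$$

*Proof.* The bounds follow from (2.5), since $\partial_x^nm(\phi)\in Y$ for $n\ge1$.

Fix a large $t_0$ and put $S=\sqrt{t_0}$. By (2.5) and Lemma 6, replacing $\phi$ by $\phi_S$ changes $V^{(n)}$ by $O(e^{-\lambda S})$, which is negligible. After this replacement, the boundary term in $R$ vanishes for $t$ near $t_0$.

If $h=0$, what remains is
$$\iint\frac{\rho(r)\rho(r')}{|r'-r+te_1|},\qquad\rho=\rho[m(\phi_S)].$$
This charge is supported in $|x|\le S=o(t)$, is bounded in $L^1$, and has integral $2\int_0^1\eta_\varepsilon\to2$. Differentiating under the integral gives the claim.

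If $h>0$, use (2.4) with $u=m(\phi_S)-e_1$. This field is supported in $|x|\le S$ and bounded in $L^1$. Also $\int\eta_\varepsilon u\to(-p,0)$, because $\sin\phi$ is odd in $x$. Uniformly on the supports,
$$\partial_t^nK(r'-r+te_1)=(t^{-3})^{(n)}\big(\operatorname{diag}(-2,1)+o(1)\big),$$
and the claim follows. ∎

Define $W_\varepsilon$ like $W$, with $V$ in place of $V_0$. Lemma 8 gives
$$|\nabla^n(W_\varepsilon-W)|=o(d^{-s-n})\qquad(n\le2,\ \varepsilon\to0,\ d\to\infty).\tag{4.1}$$

The function $W$ is homogeneous of degree $-s$, and
$$\partial_iW>0\quad\text{on }(0,\infty)^{N-1}.\tag{4.2}$$
For $h>0$ this is clear. For $h=0$,
$$\partial_iW=4\sum_{l\le i<j}\frac{(-1)^{j-l-1}}{(a_j-a_l)^2}=4\int_0^\infty te^{-td_i}\Big(\sum_{l\le i}(-1)^{i-l}e^{-t(a_i-a_l)}\Big)\Big(\sum_{j>i}(-1)^{j-i-1}e^{-t(a_j-a_{i+1})}\Big)dt .$$
Each bracket is an alternating sum of strictly decreasing terms starting with $1$, so it is positive.

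## 5. Proof of Theorem B

**Lemma 9.** *There are $r_0,d_0>0$ such that the following holds for $d>d_0$ and small $\varepsilon$. The function $v\mapsto E(\Phi_a+v)$ is uniformly convex on $\{v\in Z_a:\|v\|\le r_0\}$. Its minimizer $v_a$ satisfies*
$$\|v_a\|\le C(\nu+de^{-\lambda d}).\tag{5.1}$$
*The function $J(\mathbf d)=E(\Phi_a+v_a)$ is smooth, and each of its derivatives is bounded uniformly in $\mathbf d$ and $\varepsilon$. With $J_0=N(F(\phi)+\frac\nu2V(0))$,*
$$J=J_0+b\sum_ie^{-\lambda d_i}+\nu W_\varepsilon+\mathcal R,\qquad|\mathcal R|\le C\big(\nu^{3/2}+e^{-(\lambda+\alpha/2)d}\big).\tag{5.2}$$

*Proof.* Lemma 7(b) gives $[m(\Phi_a)]\le C$. By (2.3) and (2.5), every derivative of $E-F$ is $O(\nu)$ on $\{\Phi_a+v:\|v\|\le1\}$. Every derivative of $F$ is uniformly bounded there. Thus
$$\|E'(\Phi_a)\|\le C(\nu+de^{-\lambda d}),\qquad E''(\Phi_a+v)=F''(\Phi_a)+O(\nu+\|v\|).$$
Lemma 7(d) now gives the convexity, the bound (5.1), and
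$$J=E(\Phi_a)+O\big((\nu+de^{-\lambda d})^2\big).$$
In particular $v_a$ lies in the interior of the ball. By translation invariance, $J$ depends only on the gaps.

By Lemma 7(b) and (2.5),
$$\tfrac12R(m(\Phi_a),m(\Phi_a))=\tfrac N2V(0)+W_\varepsilon+O(e^{-\lambda d/2}).$$
Together with Lemma 7(c) and $\nu e^{-\lambda d/2}\le\nu^{3/2}+e^{-3\lambda d/2}$, this proves (5.2).

Finally, $v_a$ and its Lagrange multipliers $\beta\in\mathbb R^N$ solve
$$E'(\Phi_a+v)=\sum_i\beta_i\,\partial_x\phi_i,\qquad\int v\,\partial_x\phi_i=0\quad(1\le i\le N).\tag{5.3}$$
This system is smooth in $(a,v,\beta)$, with uniform bounds. Its linearization in $(v,\beta)$ has a uniformly bounded inverse. Indeed, $E''$ is bounded and is coercive on $Z_a$, and the Gram matrix of the $\partial_x\phi_i$ is close to a positive multiple of the identity.

By convexity, the branch given by the implicit function theorem is $v_a$. Differentiating (5.3) repeatedly gives uniform bounds on all derivatives of $v_a$, and hence of $J$. ∎

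**Lemma 10.** *Let $\varepsilon_n\to0$, and let $\theta_n$ minimize $E_{\varepsilon_n}$ in $\mathcal H_{N\kappa}$. Along a subsequence, $\theta_n=\Phi_a+v_a$ for some $a=a(n)$ with $d\to\infty$. The gap vector of $a$ minimizes $J$.*

*Proof.* By (2.6), for every $a$ with large gaps,
$$(1-C\nu)F(\theta_n)\le E(\Phi_a)\le F(\Phi_a)+C\nu.$$
Hence $\limsup F(\theta_n)\le NF(\phi)$. Lemma 3 and Theorem 0 give, along a subsequence,
$$NF(\phi)\ge\lim F(\theta_n)\ge\sum_jF(\theta^j)\ge\sum_j\frac{|k_j|}\kappa F(\phi)\ge NF(\phi).$$
So every $k_j$ is nonnegative, and every $\theta^j$ minimizes $F$ in its class. By Theorem 0, exactly $N$ profiles are translates of $\phi$, and the others vanish.

Equality also forces convergence of the energy on each window $|x-a_n^j|\le M'$, and hence strong $H^1$ convergence there. The energy outside the windows tends to $0$ as $n\to\infty$ and then $M'\to\infty$. By (2.1), (2.2) and the second property in Lemma 3, we get $\|\theta_n-\Phi_{a'}\|\to0$ for some $a'=a'(n)$ with diverging gaps.

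On a small ball of fixed radius about $a'$, the Gram matrix bound gives
$$c|a-a'|\le\|\Phi_a-\Phi_{a'}\|_{L^2}\le\|\Phi_a-\Phi_{a'}\|\le C|a-a'|.$$
Minimize $\|\theta_n-\Phi_a\|_{L^2}$ over this ball. The minimum point is $a=a'+o(1)$, so it is interior. Hence $v=\theta_n-\Phi_a$ lies in $Z_a$, and $\|v\|\to0$. Since $\theta_n$ is a global minimizer, $v=v_a$ and the gaps minimize $J$. ∎

*Proof of Theorem B.* Minimizers exist by Theorem A. It suffices to prove the assertions along a subsequence of an arbitrary sequence $\varepsilon\to0$, for arbitrary choices of minimizers. Thus we may use Lemma 10. Steps 1 and 2 concern $N\ge2$.

*Step 1: $\mathbf d/L\to\mathbf 1$.* For fixed $\tau>0$, (5.2) and (4.1) give
$$J(\mathbf d)\le J((1+\tau)L\mathbf1)=J_0+\nu L^{-s}\big((1+\tau)^{-s}W(\mathbf1)+o(1)\big).$$
Since $d\to\infty$, (5.2) also gives
$$J(\mathbf d)\ge J_0+\tfrac b2e^{-\lambda d}+\nu W_\varepsilon(\mathbf d)-C\nu^{3/2}.$$
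As $W_\varepsilon$ is bounded, we get $e^{-\lambda d}\le C\nu$, that is, $d\ge L-C$.

Now use (4.1) in the lower bound and let $\tau\to0$. This gives
$$\limsup W(\mathbf d/L)\le W(\mathbf1).$$
Since $\liminf d_i/L\ge1$ for every $i$, the strict monotonicity (4.2) forces $d_i/L\to1$ for every $i$.

*Step 2: force balance and convexity.* Fix $\tau>0$ with $(\lambda+\alpha/2)(1-\tau)>\lambda$. On the cube $\{|d_i-L|\le\tau L\}$, (5.2) gives $|\mathcal R|\le C\nu^{1+2\delta}$ for some $\delta>0$.

By Lemmas 8 and 9, all derivatives of $\mathcal R$ are uniformly bounded. Apply the interpolation inequality
$$\|\mathcal R\|_{C^2}\le C\|\mathcal R\|_{C^0}^{1-2/n}\|\mathcal R\|_{C^n}^{2/n}$$
on unit cubes, with $n$ large. It gives $\|\mathcal R\|_{C^2}\le C\nu^{1+\delta}$ on the whole cube. This is $o(\nu L^{-q})$ for every $q$.

By Step 1 and (4.1), the equation $\partial_iJ=0$ now reads
$$b\lambda e^{-\lambda d_i}=\nu L^{-s-1}(f_i+o(1)).$$
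This is (1.2). Let $\mathbf d^\varepsilon$ denote the right side of (1.2) without the $o(1)$. On the unit ball about $\mathbf d^\varepsilon$,
$$\nabla^2J=\operatorname{diag}(b\lambda^2e^{-\lambda d_i})+O(\nu L^{-s-2})\ge c\,\nu L^{-s-1}\,\mathrm{Id}.\tag{5.4}$$

*Step 3: uniqueness and symmetry.* The gap vectors of any two minimizers lie in this ball and are critical points of $J$. By (5.4) they coincide, so the minimizers are translates of each other. For $N=1$ this follows directly from Lemma 10.

In particular, $\theta_\varepsilon^*=\theta_\varepsilon(\cdot+2c)$ for some $c\in\mathbb R$. Then $\theta_\varepsilon(\cdot+c)$ is invariant under $*$.

*Step 4: nondegeneracy.* Write $\Theta_a=\Phi_a+v_a$. At the minimizer, $\beta=0$ in (5.3). Differentiating (5.3) there gives
$$E''(\Theta_a)[\partial_{a_i}\Theta_a,z]=0\quad(z\in Z_a),\qquad\int\partial_{a_i}\Theta_a\,\partial_x\phi_j=-\delta_{ij}\|\partial_x\phi\|_{L^2}^2+o(1).$$
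Hence $H^1=Z_a\oplus\operatorname{span}\{\partial_{a_i}\Theta_a\}$, and this splitting is orthogonal for $E''(\Theta_a)$.

On $Z_a$ the form is coercive. On the second summand it is the Hessian of $a\mapsto J$. By (5.4), that Hessian has kernel $\mathbb R(1,\dots,1)$, which corresponds to $\mathbb R\,\partial_x\theta_\varepsilon$. This completes part 1.

*Step 5: parts 2 and 3.* By (1.2), $de^{-\lambda d}=O(\nu)$. So (5.1) gives part 2.

The case $N=1$ of (5.2) shows that $J_0=NI_\kappa+O(\nu^{3/2})$. Inserting (1.2) and (4.1) into (5.2) gives part 3. ∎

## 6. Loss of the midline symmetry

**Proposition 11.** *Let $h=0$, let $k$ be odd, and let $\varepsilon\in(0,\frac12)$. No critical point $\theta\in\mathcal H_k$ of $E_\varepsilon$ satisfies $\theta(x,y)\equiv\theta(x,1-y)$.*

*Proof.* Suppose one does. Test its equation with $\varphi=(y-\frac12)\chi_T(x)$, where $T\in\mathbb N$ is large. By parity in $y-\frac12$, the equation reduces to
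$$B(u_1e_1,m_1\varphi e_2)=B(u_2e_2,m_2\varphi e_1),\qquad u=m-e_1 .$$
Split $u=u^-+u^+$, with $u^-=\sigma(x-T/2)u$. By Lemma 4 and (2.3),
$$|u_2^+|_Y+|m_2\varphi|_Y=O(T^{-7/4}),\qquad|u_1^+|_Y=O(T^{-7/2}).$$
Lemma 1 bounds $B(u_2^-e_2,m_2\varphi e_1)$ by $CT^{-5/2}T^{-7/4}$. Therefore
$$B(u_1^-e_1,m_1\varphi e_2)=O(T^{-7/2}).$$

Now evaluate the same term by (2.4). On the relevant supports,
$$K_{12}(r'-r)=-3(y'-y)(T-x)^{-4}+O((T-x)^{-5}).$$
Also $\|m_1-1\|_{L^1(Q_T)}\to0$, and $\int_0^1\eta_\varepsilon(y')(y'-y)(y'-\frac12)\,dy'$ is a positive constant independent of $y$. Since $u_1^-\le0$, the term equals
$$(c+o(1))\int_\Sigma\eta_\varepsilon|u_1^-|(T-x)^{-4}$$
for some $c>0$. As $k$ is odd, $u_1\to-2$ at $-\infty$, so this is at least $c'T^{-3}$ with $c'>0$. This is a contradiction. ∎

## References

1. M. Morini, C. B. Muratov, M. Novaga, V. V. Slastikov, *Transverse domain walls in thin ferromagnetic strips*, Arch. Ration. Mech. Anal. 247 (2023), art. 59; arXiv:2106.01338.
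2. R. V. Kohn, V. V. Slastikov, *Another thin-film limit of micromagnetics*, Arch. Ration. Mech. Anal. 178 (2005), 227–245.
3. R. Ignat, R. Moser, *Néel walls with prescribed winding number and how a nonlocal term can change the energy landscape*, J. Differential Equations 263 (2017), 5846–5901.
4. R. Ignat, R. Moser, *Energy minimisers of prescribed winding number in an $\mathbb S^1$-valued nonlocal Allen–Cahn type model*, arXiv:1810.11427.
5. Y. Jang, S. R. Bowden, M. Mascaro, J. Unguris, C. A. Ross, *Formation and structure of 360 and 540 degree domain walls in thin magnetic stripes*, Appl. Phys. Lett. 100 (2012), 062407.
6. Z.-C. Gao, *Spin elasticity*, arXiv:2605.09240.
7. O. Tchernyshyov, G.-W. Chern, *Fractional vortices and composite domain walls in flat nanomagnets*, Phys. Rev. Lett. 95 (2005), 197204.
8. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.
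9. J. Carr, R. L. Pego, *Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$*, Comm. Pure Appl. Math. 42 (1989), 523–576.
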